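\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\mf}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $X$ be a complete variety over the fraction field of an excellent Henselian discrete valuation ring with algebraically closed residue field. Esnault, Levine and Wittenberg conjecture that the index of $X$ divides the Euler characteristic of every coherent sheaf on $X$. The open part of the conjecture concerns the residue characteristic. We do not settle it in general. We prove it, in every dimension and at every prime, when $X$ has a normal local complete intersection model with rational singularities in codimension two. No further condition is imposed in higher codimension, and it suffices to have such models locally along valuations.
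\end{abstract}

\title{The index of a variety with a complete intersection model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The index $n_X$ of a complete variety $X$ over a field $K$ is the g.c.d.\ of the degrees of its closed points. It is a multiple of the g.c.d.\ $d_X$ of the Euler characteristics of the coherent sheaves on $X$. When the two integers coincide, one can produce zero-cycles of small degree by computing Euler characteristics.

Let $R$ be an excellent Henselian discrete valuation ring with fraction field $K$, and assume that its residue field $k$ is algebraically closed. Esnault, Levine and Wittenberg conjecture that $n_X=d_X$ for every complete $K$-variety $X$ \cite[\S3]{ELW}. They prove this when $k$ has characteristic zero. When $k$ has characteristic $p>0$, they prove that $n_X/d_X$ is a power of $p$, which is trivial if $p>\dim X+1$. Their argument applies at all primes when $X$ has a regular proper model over $R$, hence to curves and, by the theorem of Cossart and Piltant \cite{CP}, to surfaces. For tame valued fields with divisible value group, Gambardella and Kartas \cite{GK} have recently obtained a related statement without resolution of singularities. A discretely valued field is not of that kind.

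In this paper we replace regularity of the model by a weaker condition.

\begin{theorem*}
Let $\Xc$ be a normal integral scheme, proper and flat over $R$, with generic fibre $X$. Assume that at each point of the special fibre the local ring of $\Xc$
\begin{enumerate}
\item has a rational singularity if its dimension is two,
\item is a complete intersection if its dimension is at least three.
\end{enumerate}
Then $n_X$ divides $\chi(X,\Gc)$ for every coherent sheaf $\Gc$ on $X$.
\end{theorem*}

The theorem applies for instance to any local complete intersection model whose singular locus has codimension at least three. Such schemes are not known in general to admit a resolution of singularities. A local version of the statement is given in Theorem~\ref{th:local}.

This is a partial result. We do not know that every variety satisfies its hypothesis, even in the local form, and the conjecture remains open at $p$ for those which do not.

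The proof rests on two known ingredients. The first is the method of \cite{ELW}, which consists in filtering a multiple special fibre. The second is the purity theorem conjectured by Gabber and proved by \v{C}esnavi\v{c}ius and Scholze \cite{CS}, which we combine with a theorem of Lipman \cite{Lip69} on surface singularities. Our contribution is the observation that these results show that the special fibre is $n_X$ times a Cartier divisor, which is all that the method requires of regularity.

In \S\ref{sect:valuative} we attach to $X$ an integer $\nu_X$, defined by means of valuations. In \S\ref{sect:euler} we prove that $\nu_X$ always divides $d_X$. In \S\ref{sect:purity} we compare $\nu_X$ with $n_X$ and prove the theorem. Consequences are drawn in \S\ref{sect:examples}.

\section{The valuative index}
\label{sect:valuative}

We keep the notation $R,K,k$, and fix a uniformiser $\pi$ of $R$. A variety is an integral separated scheme of finite type over $K$. A \emph{model} of a complete variety $X$ is an integral proper flat $R$-scheme with generic fibre $X$.

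A \emph{valued point} of $X$ consists of a valuation ring $V$ dominating $R$ and a $K$-morphism $\Spec(\Frac V)\to X$. We do not require $V$ to be discrete, or of rank one. We write $v$ for its valuation and $\Gamma_V$ for its value group.

\begin{definition}
The \emph{valuative index} $\nu_X$ of a complete variety $X$ is the largest positive integer $m$ such that $v(\pi)\in m\Gamma_V$ for every valued point of $X$.
\end{definition}

\begin{lemma}
\label{lemm:basic}
The integer $\nu_X$ exists, and divides $n_X$. An integer $m\geq 1$ divides $\nu_X$ if and only if $v(\pi)\in m\Gamma_V$ for every valued point of $X$. If $Z\to X$ is a morphism of complete varieties, then $\nu_X\mid \nu_Z$.
\end{lemma}
\begin{proof}
Let $S$ be the set of positive integers $m$ such that $v(\pi)\in m\Gamma_V$ for every valued point. Let $L$ be the residue field of a closed point of $X$. Since $R$ is excellent and Henselian, its integral closure in $L$ is a discrete valuation ring finite over $R$. Since $k$ is algebraically closed, the ramification index is $[L:K]$. Thus every element of $S$ divides $[L:K]$, and therefore divides $n_X$.

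The set $S$ contains $1$ and the divisors of each of its elements. By B\'ezout's identity it is stable under least common multiples. It is therefore the set of divisors of its largest element. Finally, a valued point of $Z$ gives a valued point of $X$ with the same ring $V$.
\end{proof}

\begin{proposition}
\label{prop:model}
Let $Z$ be a complete variety, and $m$ a positive divisor of $\nu_Z$. There exist a birational morphism of complete varieties $Z'\to Z$, a model $\Zc$ of $Z'$, and an effective Cartier divisor $A$ on $\Zc$ such that $\Zc_k=mA$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the Riemann--Zariski space of the valuation rings of $K(Z)$ containing $R$. For $g\in K(Z)^\times$, the set
\[
\Sigma_g=\{V\in\Sigma : \pi/g^m\in V^\times\}
\]
is open. These sets cover $\Sigma$. Indeed, if $V$ dominates $R$, then $v(\pi)\in m\Gamma_V$ by Lemma~\ref{lemm:basic}, and otherwise $V\in\Sigma_1$. As $\Sigma$ is quasi-compact \cite[VI, \S17]{ZS}, it is covered by finitely many sets $\Sigma_{g_1},\dots,\Sigma_{g_r}$. Put $u_i=\pi/g_i^m$.

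By Chow's lemma there is a birational morphism $Z_0\to Z$, with $Z_0$ a closed subvariety of some $\Pp^N_K$. Let $\Zc$ be the normalisation of the closure, in $\Pp^N_R\times_R(\Pp^1_R)^r$, of the graph of the rational map $(u_1,\dots,u_r)$ on $Z_0$. It is proper over $R$, because $R$ is excellent. Its generic fibre $Z'$ maps birationally to $Z$.

Each $u_i$ defines a morphism $\Zc\to\Pp^1_R$. Let $U_i\subset\Zc$ be the inverse image of $\mathbb{G}_m$. Every point of $\Zc$ is the centre of some $V\in\Sigma$, and it lies in $U_i$ when $V\in\Sigma_{g_i}$. Thus the $U_i$ cover $\Zc$.

On $U_i$ the function $g_i^m=\pi/u_i$ is regular, hence so is $g_i$, by normality. For the same reason $g_i/g_j$ is invertible on $U_i\cap U_j$. The functions $g_i$ therefore define an effective Cartier divisor $A$, and $mA=\Zc_k$.
\end{proof}

\section{Euler characteristics}
\label{sect:euler}

The following lemma is the argument of \cite{ELW}. We reproduce it in order to make clear that it does not require regularity.

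\begin{lemma}
\label{lemm:filtration}
Let $\Zc$ be a model of a complete variety $Z$. Assume that $\Zc_k=mA$ for an effective Cartier divisor $A$. Then $\chi(Z,\Oc_Z)=m\cdot\chi(A,\Oc_A)$.
\end{lemma}
\begin{proof}
Let $L$ be the restriction of $\Oc_{\Zc}(-A)$ to the proper $k$-scheme $A$. The powers of the ideal of $A$ induce a filtration of $\Oc_{\Zc_k}$ with quotients $L^{\otimes i}$, for $0\leq i<m$. By flatness,
\[
\chi(Z,\Oc_Z)=\chi(\Zc_k,\Oc_{\Zc_k})=\sum_{i=0}^{m-1}\chi(A,L^{\otimes i}).
\]
The function $i\mapsto\chi(A,L^{\otimes i})$ is a polynomial, by Snapper's theorem \cite[I, \S1]{Kle}. It is periodic, since $L^{\otimes m}$ is trivial. It is therefore constant.
\end{proof}

\begin{proposition}
\label{prop:divides}
For every complete variety $X$ we have
\[
\nu_X\mid d_X\mid n_X.
\]
\end{proposition}
\begin{proof}
The second relation holds because the degree of a closed point is the Euler characteristic of its structure sheaf.

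We show that $\nu_X\mid\chi(X,\Gc)$ by induction on the dimension $s$ of the support of the coherent sheaf $\Gc$. Modulo classes of sheaves supported in dimension $<s$, the class of $\Gc$ in the Grothendieck group is a sum of classes $[\Oc_Z]$, where $Z\subset X$ is a closed subvariety of dimension $s$. We may thus assume that $\Gc=\Oc_Z$.

We have $\nu_X\mid\nu_Z$ by Lemma~\ref{lemm:basic}. Proposition~\ref{prop:model} and Lemma~\ref{lemm:filtration} provide a proper birational morphism $f\colon Z'\to Z$ such that $\nu_X\mid\chi(Z',\Oc_{Z'})$. The cokernel of the injection $\Oc_Z\to f_*\Oc_{Z'}$, and the sheaves $R^if_*\Oc_{Z'}$ for $i>0$, are supported in dimension $<s$. By the Leray spectral sequence and the induction hypothesis, $\chi(Z,\Oc_Z)$ is congruent to $\chi(Z',\Oc_{Z'})$ modulo $\nu_X$.
\end{proof}

\section{Comparison of $\nu_X$ and $n_X$}
\label{sect:purity}

A normal excellent local ring $B$ of dimension two has a \emph{rational singularity} if there is a proper birational morphism $Y\to\Spec B$ with $Y$ regular and $H^1(Y,\Oc_Y)=0$. This includes the case where $B$ is regular. We will use the following two results.

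\begin{theorem}[{Lipman \cite[Theorem 12.1]{Lip69}}]
\label{th:lipman}
Let $B$ and $Y$ be as above. A line bundle on $Y$ having degree zero on every integral curve in the closed fibre is trivial.
\end{theorem}

\begin{theorem}[{\v{C}esnavi\v{c}ius--Scholze \cite[Theorem 1.1.3]{CS}}]
\label{th:purity}
Let $(B,\mf)$ be a Noetherian local ring which is a complete intersection of dimension at least three. Then the Picard group of $\Spec B\smallsetminus\{\mf\}$ is torsion-free.
\end{theorem}

There is no restriction on the order of the torsion in Theorem~\ref{th:purity}. This is what allows us to treat the residue characteristic.

\begin{definition}
\label{def:admissible}
Let $B$ be a normal local domain, essentially of finite type over $R$ and dominating $R$. We call $B$ \emph{admissible} if, for every prime ideal $\qf$ containing $\pi$, the ring $B_\qf$ has a rational singularity when its dimension is two, and is a complete intersection when its dimension is at least three.
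\end{definition}

The next lemma is well known; see \cite[\S8]{GLL} for more precise statements.

\begin{lemma}
\label{lemm:divisorial}
Let $X$ be a complete variety. Consider a valued point of $X$ whose ring $V$ is a discrete valuation ring essentially of finite type over $R$. Then $v(\pi)\in n_X\Gamma_V$.
\end{lemma}
\begin{proof}
Identify $\Gamma_V$ with $\Zz$ and put $e=v(\pi)$. Write $V=C_\qf$, where $C$ is a domain of finite type over $R$. We have $\Frac V=V[1/\pi]$. After inverting an element of $C\smallsetminus\qf$, we may therefore assume that the given point extends to a morphism $\Spec C[1/\pi]\to X$. We may also assume that $\qf$ is generated by an element $g$, that $\pi=ug^e$ with $u\in C^\times$, and that $C/\qf$ is regular.

Let $\mf$ be a maximal ideal of $C$ containing $\qf$. The ring $C_\mf$ is regular, and has a regular system of parameters $g,x_1,\dots,x_r$. The quotient $D=C_\mf/(x_1,\dots,x_r)$ is a discrete valuation ring with residue field $k$, in which $\pi$ has valuation $e$. It is the local ring of an $R$-scheme of finite type at an isolated point of the special fibre. As $R$ is Henselian, $D$ is finite over $R$. Hence $[\Frac D:K]=e$. Since $X$ has a point over $\Frac D$, we obtain $n_X\mid e$.
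\end{proof}

\begin{proposition}
\label{prop:root}
Let $X$ be a complete variety, and $B$ an admissible ring such that $X(\Frac B)\neq\emptyset$. Then $\pi=ug^{n_X}$ for some $g\in B$ and $u\in B^\times$.
\end{proposition}
\begin{proof}
Write $n=n_X$. By Lemma~\ref{lemm:divisorial}, applied to the localisations of $B$ at the primes of height one containing $\pi$, there is an effective Weil divisor $D$ on $\Spec B$ such that $nD=\dv(\pi)$. As $B$ is normal, it suffices to prove that $D$ is principal.

Assume the contrary. Choose a prime $\qf$, minimal among those such that $D$ is not principal on $\Spec B_\qf$. Then $\qf$ contains $\pi$, and its height is at least two by normality.

Assume first that $\qf$ has height two. Let $Y\to\Spec B_\qf$ be a proper birational morphism with $Y$ regular and $H^1(Y,\Oc_Y)=0$. Lemma~\ref{lemm:divisorial} applies to the local ring of $Y$ at the generic point of each component of $\dv_Y(\pi)$, including the exceptional ones. Thus $\dv_Y(\pi)=nD_Y$ for some divisor $D_Y$, which is Cartier since $Y$ is regular. The line bundle $\Oc_Y(D_Y)$ has finite order, so it has degree zero on the curves of the closed fibre. By Theorem~\ref{th:lipman}, the divisor $D_Y$ is principal. Its push-forward to $\Spec B_\qf$ is the restriction of $D$, which is then principal, a contradiction.

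Assume now that $\qf$ has height at least three. By minimality of $\qf$, the divisor $D$ is Cartier on the punctured spectrum $U$ of $B_\qf$. Its class in the Picard group of $U$ is killed by $n$, hence vanishes by Theorem~\ref{th:purity}. Since $U$ contains every point of codimension one, the divisor $D$ is principal on $\Spec B_\qf$, again a contradiction.
\end{proof}

\begin{theorem}
\label{th:local}
Let $X$ be a complete variety. Assume that for every valued point of $X$, with ring $V$, there exist an admissible ring $B$ with $X(\Frac B)\neq\emptyset$ and a morphism of $R$-algebras $B\to V$. Then
\[
\nu_X=d_X=n_X.
\]
\end{theorem}
\begin{proof}
Let $V$ and $B$ be as in the statement. By Proposition~\ref{prop:root} we have $\pi=ug^{n_X}$ in $B$, with $u$ a unit. Taking images in $V$, we obtain $v(\pi)\in n_X\Gamma_V$. Thus $n_X\mid\nu_X$ by Lemma~\ref{lemm:basic}, and we conclude by Proposition~\ref{prop:divides}.
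\end{proof}

Note that the morphism $B\to V$ need not be injective, and that the dimension of $B$ is arbitrary.

\begin{proof}[Proof of the theorem of the introduction]
By the valuative criterion of properness, a valued point of $X$ extends to an $R$-morphism $\Spec V\to\Xc$. The image $x$ of the closed point lies in the special fibre. The ring $B=\Oc_{\Xc,x}$ is admissible, its fraction field is $K(X)$, and it maps to $V$. Thus Theorem~\ref{th:local} applies.
\end{proof}

\section{Examples}
\label{sect:examples}

In this section $k$ has characteristic $p>0$. We call a model \emph{admissible} if it satisfies the hypotheses of the theorem of the introduction.

\begin{corollary}
\label{cor:lci}
Let $\Xc$ be a model of a complete variety $X$. Assume that the local rings of $\Xc$ are complete intersections, and that its singular locus has codimension at least three. Then $n_X=d_X$.
\end{corollary}
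\begin{proof}
The scheme $\Xc$ is normal by Serre's criterion, and its local rings of dimension two are regular. It is therefore admissible.
\end{proof}

\begin{example}[Hypersurfaces]
Let $X\subset\Pp^N_K$ be an integral hypersurface of degree $d$, with $N\geq2$. Assume that its closure in $\Pp^N_R$ is normal, with rational singularities in codimension two. This closure is an admissible model. We claim that
\[
n_X\ \Big|\ \binom{d}{i}\qquad\text{for }1\leq i\leq N.
\]
Let $h=1-[\Oc(-1)]$ in $K_0(\Pp^N_K)$. We have $\chi(h^j)=1$ for $0\leq j\leq N$, and $h^j=0$ for $j>N$. Moreover $[\Oc_X]=1-(1-h)^d$. It follows that
\[
\chi\big([\Oc_X]\cdot(h^{N-i}-h^{N-i+1})\big)=(-1)^{i+1}\binom{d}{i}.
\]
The left-hand side is an integral combination of the numbers $\chi(X,\Oc_X(j))$, which proves the claim. In particular, if $q$ is the largest power of $p$ dividing $d$ and $N\geq q$, then $X$ has a closed point of degree prime to $p$.
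\end{example}

Two complete varieties are \emph{$p$-equivalent} if each of them has a closed point of degree prime to $p$ over the function field of the other. Haution has proved that the $p$-adic valuations of $n_X$ and of $d_X$ depend only on the $p$-equivalence class of a regular complete variety $X$ \cite[\S4]{Hau}. The model may therefore be sought within this class.

\begin{corollary}
Let $X$ be a regular complete variety. Assume that $X$ is $p$-equivalent to a regular complete variety having an admissible model. Then $n_X=d_X$.
\end{corollary}
\begin{proof}
By the theorem of the introduction and the invariance just recalled, the integer $n_X/d_X$ is prime to $p$. It is a power of $p$ by \cite[\S3]{ELW}.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:divides}, the conjecture of \cite{ELW} would follow from the equality $\nu_X=n_X$ for all complete varieties $X$. This amounts to extending Lemma~\ref{lemm:divisorial} to arbitrary valuation rings. We have not been able to do so without the hypothesis of Theorem~\ref{th:local}.
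\end{remark}

\begin{thebibliography}{ELW15}

\bibitem[\v{C}S24]{CS}
K.~\v{C}esnavi\v{c}ius and P.~Scholze.
\newblock Purity for flat cohomology.
\newblock \emph{Ann. of Math. (2)} 199 (2024), 51--180.

\bibitem[CP19]{CP}
V.~Cossart and O.~Piltant.
\newblock Resolution of singularities of arithmetical threefolds.
\newblock \emph{J. Algebra} 529 (2019), 268--535.

\bibitem[ELW15]{ELW}
H.~Esnault, M.~Levine and O.~Wittenberg.
\newblock Index of varieties over Henselian fields and Euler characteristics of coherent sheaves.
\newblock \emph{J. Algebraic Geom.} 24 (2015), 693--718.

\bibitem[GK26]{GK}
F.~Gambardella and K.~Kartas.
\newblock Transfer principles and the Kato--Kuzumaki conjecture.
\newblock arXiv:2603.01815.

\bibitem[GLL13]{GLL}
O.~Gabber, Q.~Liu and D.~Lorenzini.
\newblock The index of an algebraic variety.
\newblock \emph{Invent. Math.} 192 (2013), 567--626.

\bibitem[Hau13]{Hau}
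O.~Haution.
\newblock Invariants of upper motives.
\newblock \emph{Doc. Math.} 18 (2013), 1555--1572.

\bibitem[Kle66]{Kle}
S.~L.~Kleiman.
\newblock Toward a numerical theory of ampleness.
\newblock \emph{Ann. of Math. (2)} 84 (1966), 293--344.

\bibitem[Lip69]{Lip69}
J.~Lipman.
\newblock Rational singularities, with applications to algebraic surfaces and unique factorization.
\newblock \emph{Publ. Math. IH\'ES} 36 (1969), 195--279.

\bibitem[ZS60]{ZS}
O.~Zariski and P.~Samuel.
\newblock \emph{Commutative algebra, Vol.~II}.
\newblock Van Nostrand, 1960.

\end{thebibliography}

\end{document}
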